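\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HL}{\mathcal{H}L^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{The Complex-Time Segal--Bargmann Transform Beyond the Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

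\begin{abstract}
Let $K$ be a connected Lie group of compact type with heat kernel $\rho_s$. Driver, Hall, and Kemp proved that the Segal--Bargmann transform $B_\tau$ is unitary from $L^2(K,\rho_s)$ onto a weighted space of holomorphic functions on $K_\C$ when $|\tau-s|<s$. For compact semisimple $K$, we extend their theorem to all nonzero $\tau$ in the closed disk, and we show that the disk is not the true range. Once $\re\tau$ exceeds a constant depending only on $K$, a positive weight making $B_\tau$ unitary exists if and only if $\re\tau\le 2s$, whatever the imaginary part of $\tau$. The same criterion holds near every nonzero point of the closed disk. It fails for small $\re\tau$, where we find the order of magnitude of the worst-case threshold. For all other groups of compact type, the open disk is optimal near the real axis, and for noncompact groups it is optimal everywhere.
\end{abstract}

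\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Complex-Time Segal--Bargmann Transform}

Our subject is the set of complex times at which the Segal--Bargmann transform over a Lie group is unitary. We first recall the transform. Let $K\ne\{e\}$ be a connected Lie group of compact type, with a fixed $\Ad(K)$-invariant inner product on its Lie algebra $\fk$ and an orthonormal basis $X_1,\dots,X_n$. Let $J$ be multiplication by $i$ on the Lie algebra $\fk_\C$ of the complexification $K_\C$, and put $Y_j=JX_j$. A tilde denotes a left-invariant vector field. Let $\rho_t$ be the kernel of $e^{t\Delta_K/2}$, where $\Delta_K=\sum_j\tilde X_j^2$.

Throughout, $s>0$ and $\tau=t+iu$ with $t>0$. The heat kernel has a holomorphic extension $\rho_\C(\tau,z)$ in both variables \cite[Theorem 1.2]{DHK}, and the transform is
\[
(B_\tau f)(z)=\int_K\rho_\C(\tau,zk^{-1})f(k)\,dk,\qquad z\in K_\C .
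\]
For $K=\mathbb R^d$ and real $\tau$ it goes back to Segal and Bargmann \cite{Ba,Se}. It was carried over to groups by Hall \cite{H94} and Driver \cite{Dr}, and a second parameter $s$ was added in \cite{DH,H99}.

The operator
\[
\Delta_{s,\tau}=\sum_{j=1}^n\Big[\Big(s-\frac t2\Big)\tilde X_j^2+\frac t2\tilde Y_j^2-u\tilde X_j\tilde Y_j\Big]
\]
is elliptic on $K_\C$ exactly when
\begin{equation}\label{e.disk}
2s>t+u^2/t,
\end{equation}
that is, when $\tau$ is in the disk $\D(s,s)=\{|\tau-s|<s\}$. Let $\mu_{s,\tau}$ be the kernel of $e^{\Delta_{s,\tau}/2}$. Write $\HL(K_\C,w)$ for the holomorphic functions that are square-integrable against a density $w$.

\begin{theorem}[Driver--Hall--Kemp {\cite[Theorem 1.6]{DHK}}]\label{t.DHK}
If $\tau\in\D(s,s)$, then $B_\tau$ is unitary from $L^2(K,\rho_s)$ onto $\HL(K_\C,\mu_{s,\tau})$.
\end{theorem}

\subsection{The Range of the Time Parameter}

Remark 1.7 of \cite{DHK} describes the disk as the natural optimal condition. Outside the closed disk $\Delta_{s,\tau}$ generates no diffusion. But neither $B_\tau$ nor its domain refers to $\Delta_{s,\tau}$, so it makes sense to ask whether some other weight will do.

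\begin{definition}
The pair $(s,\tau)$ is \textbf{admissible} if there is a continuous, strictly positive $w$ on $K_\C$ such that $B_\tau$ is a unitary map of $L^2(K,\rho_s)$ onto $\HL(K_\C,w)$.
\end{definition}

Our main theorem says that for semisimple groups the term $u^2/t$ in \eqref{e.disk} can be removed altogether when $t$ is large, and also near the disk for every $t$.

\begin{theorem}[The transform beyond the disk]\label{t.main}
Let $K$ be compact and semisimple.
\begin{enumerate}
\item If $|\tau-s|\le s$ and $\tau\ne0$, then $B_\tau$ is unitary from $L^2(K,\rho_s)$ onto $\HL(K_\C,\mu_{s,\tau})$.
\item There is a constant $t_*$, depending only on $K$ and its metric, such that whenever $\re\tau\ge t_*$,
\begin{equation}\label{e.strip}
(s,\tau)\text{ is admissible}\iff\re\tau\le2s .
\end{equation}
\item For every $s>0$, the equivalence \eqref{e.strip} also holds for all $\tau$ in an open set containing $\overline{\D(s,s)}\setminus\{0\}$.
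\end{enumerate}
\end{theorem}

On the boundary circle, $\mu_{s,\tau}$ is a subelliptic heat kernel. The weights that we construct outside the closed disk are not heat kernels.

The next theorem applies to all compact groups and all $t$. Here $-c_\lambda$ is the eigenvalue of $\Delta_K$ in the irreducible representation with highest weight $\lambda$.

\begin{theorem}\label{t.compact}
Let $K$ be compact.
\begin{enumerate}
\item There is a constant $C$ such that $(s,\tau)$ is admissible, for every $u$, as soon as $2s\ge t+C(1+1/t)$.
\item If $(s,\tau)$ is admissible, then $2s\ge t$. Moreover, for each highest weight $\lambda\ne0$ with $t|\lambda|^2\le1$,
\begin{equation}\label{e.nec}
2s\,c_\lambda\ \ge\ \frac{\operatorname{dist}(u|\lambda|^2,2\pi\Z)^2}{t|\lambda|^2}-4 .
\end{equation}
\end{enumerate}
\end{theorem}

Let $S(t)$ be the infimum of those $s$ for which $(s,t+iu)$ is admissible for all $u$. Condition \eqref{e.disk} gives no finite bound on $S(t)$. For semisimple $K$, our results give
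\[
S(t)=t/2\quad(t\ge t_*),\qquad S(t)\asymp 1/t\quad(t\to0);
\]
for the last lower bound, take $u=\pi/|\lambda|^2$ in \eqref{e.nec}. Thus the hypothesis $\re\tau\ge t_*$ cannot be dropped from Theorem \ref{t.main}(2). It can be dropped if the weight may change sign. Let $\nu_t$ be the $K$-averaged heat kernel \eqref{e.nu}.

\begin{corollary}\label{c.signed}
Let $K$ be compact and semisimple. There is a continuous real function $w$, with $w/\nu_t$ bounded and
\[
\int_{K_\C}|B_\tau f|^2\,w\,dg=\int_K|f|^2\rho_s\,dk\qquad\text{for all }f\in L^2(K),
\]
if and only if $\re\tau\le2s$.
\end{corollary}

Semisimplicity cannot be dropped from Theorem \ref{t.main} either. Every other group of compact type has a nontrivial unitary character, so the following result applies to it.

\begin{theorem}\label{t.center}
Let $K$ be of compact type, and let $\chi$ be a nontrivial unitary character with $\Delta_K\chi=-c_\chi\chi$. If $|u|<\pi/c_\chi$, then $(s,\tau)$ is admissible if and only if $\tau\in\D(s,s)$. If $K$ is noncompact, this equivalence holds for all $u$.
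\end{theorem}

\begin{remark}
We do not determine the exact boundary of the admissible set for semisimple $K$ when $\re\tau<t_*$, or for the remaining compact groups when $|u|$ is large. Our proof gives no explicit value of $t_*$.
\end{remark}

\subsection{An Outline of the Proof}

For motivation, take $K=\mathrm U(1)$ and write $z=e^{i\theta+y}$. Isometry of $B_\tau$ prescribes the integrals of $z^m\bar z^n$ against $w$. They take the right values if the $k$-th Fourier mode of $w/\nu_t$ is
\[
e^{-(2s-t)k^2/4+t\xi^2/4}\,e^{-ik\theta+i\xi y},\qquad \xi=uk/t .
\]
This choice gives $\mu_{s,\tau}$, and the amplitudes decay only under \eqref{e.disk}. But $m$ and $n$ are integers, so changing $\xi$ by a multiple of $2\pi/t$ changes the integrals at most by a sign depending on $k$. We may therefore assume $|\xi|\le\pi/t$, and then the amplitudes are bounded in terms of $t$ as long as $t\le2s$.

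Section \ref{s.type} proves a nonabelian version of this observation. It does not by itself make the modes summable when $t=2s$, or make their sum positive. Both properties come from semisimplicity. In Section \ref{s.avg} we show that for $\tau$ on the boundary of the disk, $\mu_{s,\tau}/\nu_t$ is bounded below and is smooth along the cosets of $K$, uniformly over the noncompact space $K_\C/K$. In Section \ref{s.proof} we convolve the two constructions. Section \ref{s.nec} proves the necessary conditions.

\subsection{Relation to Earlier Work}

The closest result is Theorem \ref{t.DHK}, and we use the operator identity \eqref{e.identity} from its proof. Deducing surjectivity from a comparison with $\nu_t$ is Hall's idea \cite[Lemma 11]{H94}. His averaging lemma and its extension \cite[Lemma 4.2]{DHK} need ellipticity. The real endpoint $\tau=2s$ was studied in \cite{H99,H08}, where \cite{H08} uses $\mu_{t/2,t}$ to write multiplication operators as Toeplitz operators. We claim no novelty for the isometry at that one point.

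Two further sources of large $u$ should be mentioned. With Haar measure in place of $\rho_s$, all $u$ are allowed, because $e^{iu\Delta_K/2}$ is unitary \cite{FMN}. For simple $K$, the map $B_\tau$ is periodic in $u$, so certain translates of the disk are trivially admissible; they cover no segment of the line $\re\tau=2s$.

The freedom in the weight is a form of Stieltjes' indeterminacy of the log-normal moment problem. Lemma \ref{l.interp} adapts classical cardinal interpolation. For the link between invariant weights and Fourier multipliers see \cite{JT}. Weights that change sign occur for the Heisenberg group in \cite{KTX}.

\section{Heat Kernels and Matrix Entries}\label{s.prelim}

Until Section \ref{s.center}, $K$ is compact and $G=K_\C$. We normalize $dk$ to have mass one, and regard measures on $K$ as measures on $G$. The letters $c$ and $C$ without subscripts denote positive constants.

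\subsection{Heat Kernels}

For $g=e^{JY}k$ with $Y\in\fk$ and $k\in K$, put $g^*=k^{-1}e^{JY}$ and $|g|=|Y|$. Then $|g|$ is the distance from $eK$ to $gK$ in $G/K$. Each irreducible unitary representation $\pi\in\hat K$ extends holomorphically to $G$, with $\pi(g^*)=\pi(g)^*$. Its dimension is $d_\pi$, its character is $\chi_\pi$, and $\sum_j\pi(X_j)^2=-c_\pi$. The trivial representation is denoted $\mathbf 1$.

Fix a maximal abelian subalgebra $\ft\subset\fk$, with Weyl group $W$. Choose unit root vectors with $[H,E_\alpha]=i\alpha(H)E_\alpha$ and $E_{-\alpha}=\bar E_\alpha$, and let $\delta$ be half the sum of the positive roots. We identify representations with their highest weights, so $c_\lambda=|\lambda|^2+2\langle\lambda,\delta\rangle$. Both $d_\pi$ and $\#\{\lambda:c_\lambda\le c_\pi\}$ grow polynomially in $c_\pi$. Put
\[
\varpi(H)=\prod_{\alpha>0}\alpha(H),\qquad \phi(H)=\prod_{\alpha>0}\frac{\alpha(H)}{\sinh\alpha(H)},
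\]
and extend $\phi$ to an $\Ad(K)$-invariant function on $\fk$. Haar measure on $G$ is $dg=\phi(Y)^{-2}dY\,dk$, and the heat kernel of $G/K$ is
\begin{equation}\label{e.nu}
\nu_t(e^{JY}k)=C\,t^{-n/2}e^{-t|\delta|^2}\phi(Y)\,e^{-|Y|^2/t};
\end{equation}
see \cite{Ga,H97}. It is a bi-$K$-invariant probability density with $\partial_t\nu_t=\frac14\sum_j\tilde Y_j^2\nu_t$ and $\nu_t*\nu_{t'}=\nu_{t+t'}$.

For $\tau\ne0$ in the closed disk, $\Delta_{s,\tau}$ is a sum of squares. We define $\mu_{s,\tau}$ as the time-one law of the diffusion that starts at $e$ and has generator $\frac12\Delta_{s,\tau}$. This law is invariant under conjugation by $K$. Since $\tilde X_j$ commutes with $\tilde Y_j$, the operator $\Delta_{s,\tau}$ acts as $\frac t2\sum_j\tilde Y_j^2$ on right-$K$-invariant functions. Hence
\begin{equation}\label{e.avg}
\mu_{s,\tau}*dk=dk*\mu_{s,\tau}=\nu_t,\qquad \nu_{t'}*\mu_{s,\tau}=\nu_{t'+t}.
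\end{equation}
The idempotent measure $d_\pi\bar\chi_\pi\,dk$ commutes with $\mu_{s,\tau}$. We call
\[
\mu_{s,\tau}^\pi=\mu_{s,\tau}*(d_\pi\bar\chi_\pi\,dk)
\]
the component of \textbf{$K$-type} $\pi$. By \eqref{e.avg},
\begin{equation}\label{e.trivial}
\mu^{\mathbf 1}_{s,\tau}=\nu_t,\qquad|\mu_{s,\tau}^\pi|\le d_\pi^2\,\nu_t .
\end{equation}

Finally, put $\partial^2=\frac14\sum_j(\tilde X_j-i\tilde Y_j)^2$ and $\bar\partial^2=\frac14\sum_j(\tilde X_j+i\tilde Y_j)^2$. These operators commute with all left-invariant vector fields \cite[Proposition 5.6]{DHK}, so they are bi-invariant. Expanding the squares, as in \cite[Lemma 5.9]{DHK}, gives
\begin{equation}\label{e.identity}
\Delta_{s,\tau}=s\Delta_K-\tau\partial^2-\bar\tau\bar\partial^2 .
\end{equation}

\subsection{Matrix Entries}

For $\lambda,\lambda'\in\hat K$, let $\Pi$ be the representation $g\mapsto\lambda(g)\otimes\overline{\lambda'(g)}$ of $G$. For a measure $w$ with all exponential moments, put $\Pi(w)=\int\Pi\,dw$; this turns convolutions into products. The projection onto the $\pi$-isotypic subspace of $\Pi|_K$ is $Q_\pi=\Pi(d_\pi\bar\chi_\pi\,dk)$. Define
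\[
E_{s,\tau}=e^{(\tau c_\lambda+\bar\tau c_{\lambda'})/2}\,\Pi(\rho_s\,dk)
=e^{(\tau c_\lambda+\bar\tau c_{\lambda'})/2}\sum_\pi e^{-sc_\pi/2}Q_\pi .
\]
Then $E_{s,\tau}E_{s',\tau'}=E_{s+s',\tau+\tau'}$. In the representation $\Pi$, the operators $\partial^2$ and $\bar\partial^2$ act as $-c_\lambda$ and $-c_{\lambda'}$. So It\^o's formula and \eqref{e.identity} give, on the closed disk,
\begin{equation}\label{e.moments}
\Pi(\mu_{s,\tau})=e^{\Pi(\Delta_{s,\tau})/2}=E_{s,\tau},\qquad \Pi(\mu^\pi_{s,\tau})=E_{s,\tau}Q_\pi .
\end{equation}

\begin{lemma}\label{l.criterion}
Let $w$ be continuous, with $|w|\le C\nu_t$ and $\Pi(w)=E_{s,\tau}$ for all $\Pi$. Then $\int_G|B_\tau f|^2\re w\,dg=\int_K|f|^2\rho_s\,dk$ for all $f\in L^2(K)$. If also $\re w\ge c\nu_t$, then $(s,\tau)$ is admissible with weight $\re w$.
\end{lemma}

\begin{proof}
The transform multiplies a matrix entry of $\lambda$ by $e^{-\tau c_\lambda/2}$ and extends it holomorphically. So the hypothesis says that
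\begin{equation}\label{e.polar}
\int_G B_\tau f\,\overline{B_\tau f'}\,w\,dg=\int_K f\bar f'\rho_s\,dk
\end{equation}
for matrix entries $f,f'$. By \cite[Theorem 2]{H94}, $B_t$ is unitary from $L^2(K)$ onto $\HL(G,\nu_t)$. Hence so is $B_\tau=B_te^{iu\Delta_K/2}$. Therefore \eqref{e.polar} extends by continuity to all $f,f'\in L^2(K)$. Put $f'=f$ and take real parts. If $\re w\ge c\nu_t$, then $\HL(G,\re w)=\HL(G,\nu_t)$ as sets, which gives surjectivity.
\end{proof}

\section{The Averaging Lemma on the Boundary of the Disk}\label{s.avg}

In this section $K$ is semisimple, $|\tau-s|=s$, and $\tau\ne0$. With $a=-u/\sqrt{2t}$ and $b=\sqrt{t/2}$,
\[
L:=\Delta_{s,\tau}=\sum_j\tilde Z_j^2,\qquad Z_j=aX_j+bY_j .
\]
If $\omega=a+ib$, the $Z_j$ span $\omega\fk$ and their brackets span $\omega^2\fk$. As $\omega$ is not real, these two spaces span $\fk_\C$. So H\"ormander's condition holds. Consequently $\mu_r:=\mu_{rs,r\tau}$ has a strictly positive density, smooth in $(r,g)$, with $\partial_r\mu_r=\frac12L\mu_r$; see \cite{VSC,DGS}. We write $v_r=\nu_{rt}$.

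\begin{theorem}[Boundary averaging lemma]\label{t.avg}
There are constants such that $c\nu_t\le\mu_{s,\tau}\le C\nu_t$ on $G$. Moreover, the numbers
\[
\gamma_\pi=\sup_G|\mu_{s,\tau}^\pi|/\nu_t
\]
decay faster than any power of $c_\pi$.
\end{theorem}

The group $K$ is a quotient of an orthogonal product of simple groups by a finite central subgroup. On the product, $\mu_{s,\tau}$, $\mu^\pi_{s,\tau}$ and $\nu_t$ all factor. Passing to the quotient averages $\mu_{s,\tau}/\nu_t$ over the central subgroup, and leaves $\mu^\pi_{s,\tau}/\nu_t$ unchanged for $\pi\in\hat K$. So for the rest of this section we assume that $\fk$ is simple. Norms of matrices are Hilbert--Schmidt norms.

\subsection{A Pointwise Poincar\'e Inequality}

\begin{lemma}\label{l.sub}
For all $H\in\ft$, all $\pi\in\hat K$, and all vectors $v$ in the space of $\pi$,
\[
\sum_\alpha\tanh^2\alpha(H)\,\|\pi(E_\alpha)v\|^2\ge c\min(1,|H|^2)\sqrt{c_\pi}\,\|v\|^2 ,
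\]
where the sum is over all roots.
\end{lemma}

\begin{proof}
We may assume that $H$ is dominant, $\pi\ne\mathbf 1$ and $\|v\|=1$. Some simple root $\alpha_0$ has $\alpha_0(H)\ge c|H|$. Then $|\alpha(H)|\ge c|H|$ for every root whose expansion in simple roots involves $\alpha_0$. Let $\fq\subset\fk$ be the sum of the corresponding root planes. Its orthogonal complement $\fm$ is a subalgebra with $[\fm,\fq]\subset\fq$. It follows that $\fq+[\fq,\fq]$ is an ideal, and so equals $\fk$.

There are finitely many choices of $\fq$. It therefore suffices to show that
\[
\eta^2:=\sum_i\|\pi(V_i)v\|^2\ge c\sqrt{c_\pi}
\]
for an orthonormal basis $\{V_i\}$ of $\fq$. We drop $\pi$ from the notation, and use that $X\in\fk$ acts with operator norm at most $|X|\sqrt{c_\pi}$. For $X=[V_i,V_j]$,
\[
|\langle V_iV_jv,Xv\rangle|=|\langle V_jv,\,XV_iv+[V_i,X]v\rangle|\le C\sqrt{c_\pi}\,\eta(\eta+1).
\]
The same holds with $i,j$ exchanged, so $\|Xv\|^2\le C\sqrt{c_\pi}\,\eta(\eta+1)$. The $V_i$ and their brackets span $\fk$, and $\eta\le\sqrt{c_\pi}$. Hence
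\[
c_\pi=\sum_j\|X_jv\|^2\le C\sqrt{c_\pi}\,\eta(\eta+1).
\]
Since $c_\pi$ is bounded away from zero, so is $\eta$. Thus $\sqrt{c_\pi}\le C\eta^2$.
\end{proof}

\begin{lemma}\label{l.poincare}
Let $\Psi$ be a smooth matrix-valued function on $G$ with
\begin{equation}\label{e.equiv}
\Psi(hgk)=\pi(k)^{-1}\Psi(g)\pi(h)^{-1},\qquad h,k\in K .
\end{equation}
There is $c>0$, independent of $\pi$ and $\Psi$, such that at every $g\in G$,
\[
\sum_j\|\tilde Z_j\Psi\|^2\ge c\sqrt{c_\pi}\,\min(1,|g|^2)\,\|\Psi\|^2 .
\]
\end{lemma}

\begin{proof}
Both sides are bi-$K$-invariant, so we work at $g=e^{JH}$ with $H\in\ft$. For $X\in\fk$, let $D(X)=(a\tilde X+b\widetilde{JX})\Psi(g)$. Differentiating \eqref{e.equiv} gives
\[
\tilde X\Psi=-\pi(X)\Psi,\qquad \widetilde{\Ad_{g^{-1}}X}\,\Psi=-\Psi\pi(X).
\]
Now $\Ad_{g^{-1}}X=X'-JX''$, where $X'=\cos(\ad_H)X$ and $X''=\sin(\ad_H)X$ lie in $\fk$. Also $b\,\widetilde{JX''}\Psi=D(X'')+a\pi(X'')\Psi$. Therefore
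\begin{equation}\label{e.key}
\pi\big(X'+\tfrac abX''\big)\Psi=\Psi\pi(X)-\tfrac1bD(X'').
\end{equation}
Both sides are real-linear maps from $\fk$ to matrices. We extend them, and $D$, complex-linearly to $\fk\otimes\C$.

For $X\in\ft$, equation \eqref{e.key} says that $\Psi$ commutes with $\pi(X)$. Put
\[
A_\alpha=\|\pi(E_\alpha)\Psi\|,\qquad B_\alpha=\|\Psi\pi(E_\alpha)\| .
\]
If $\{H_i\}$ is an orthonormal basis of $\ft$, it follows that
\begin{equation}\label{e.balance}
\sum_\alpha A_\alpha^2=c_\pi\|\Psi\|^2-\sum_i\|\pi(H_i)\Psi\|^2=\sum_\alpha B_\alpha^2 .
\end{equation}

For $X=E_\alpha$ we have $X'=\cosh\alpha(H)E_\alpha$ and $X''=i\sinh\alpha(H)E_\alpha$. Put $\theta_\alpha=|\tanh\alpha(H)|$ and $\epsilon_\alpha=\|D(E_\alpha)\|/b$. Since $|\cosh\alpha(H)+i\frac ab\sinh\alpha(H)|\ge\cosh\alpha(H)$, equation \eqref{e.key} gives
\[
A_\alpha\le\frac{B_\alpha}{\cosh\alpha(H)}+\theta_\alpha\epsilon_\alpha,
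\quad\text{hence}\quad
A_\alpha^2\le(1-\theta_\alpha^2)B_\alpha^2+2\theta_\alpha B_\alpha\epsilon_\alpha+\epsilon_\alpha^2 .
\]
Sum over $\alpha$, and use \eqref{e.balance} and the Cauchy--Schwarz inequality. We obtain
\[
\sum_\alpha\theta_\alpha^2B_\alpha^2\le(1+\sqrt2)^2\sum_\alpha\epsilon_\alpha^2\le\frac6{b^2}\sum_j\|\tilde Z_j\Psi\|^2 .
\]
Finally, $B_\alpha=\|\pi(E_{-\alpha})\Psi^*\|$, and we apply Lemma \ref{l.sub} to the columns of $\Psi^*$.
\end{proof}

\subsection{Uniform Smoothness Along the Cosets}

Define
\[
\Psi_r^\pi(g)=\frac1{v_r(g)}\int_K\mu_r(gk)\pi(k)\,dk .
\]
By \eqref{e.avg} this is an average of unitary matrices, so $\|\Psi_r^\pi\|^2\le d_\pi$. It satisfies \eqref{e.equiv}, because $\mu_r$ is invariant under conjugation by $K$.

\begin{lemma}\label{l.decay}
Fix $r_0>0$. Then $\sup_G\|\Psi_{r_0}^\pi\|$ decays faster than any power of $c_\pi$. In addition, there is $c>0$ such that for every $\pi$,
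\[
\limsup_{|g|\to\infty}\|\Psi_{r_0}^\pi(g)\|^2\le d_\pi e^{-c\sqrt{c_\pi}} .
\]
\end{lemma}

\begin{proof}
Write $\Psi_r=\Psi_r^\pi$. The operator $L$ commutes with right translations by $K$, so $v_r$ and $v_r\Psi_r$ are both annihilated by $\partial_r-\frac12L$. Put $f_r=v_r\|\Psi_r\|^2$. The product rule and Lemma \ref{l.poincare} give
\begin{equation}\label{e.subsol}
(\partial_r-\tfrac12L)f_r=-v_r\sum_j\|\tilde Z_j\Psi_r\|^2\le-q\min(1,|g|^2)f_r,\qquad q=c\sqrt{c_\pi}.
\end{equation}
The function $f_r$ is right-$K$-invariant, and is bounded for $r$ away from $0$. On such functions $\frac12L$ generates the semigroup $f\mapsto f*v_h$ of a non-exploding Brownian motion on $G/K$. So It\^o's formula turns differential inequalities into integral ones. In particular $f_{r+h}\le f_r*v_h$, and $M(r):=\sup_G\|\Psi_r\|^2$ is nonincreasing.

Fix $r,h>0$ and $0<\varepsilon\le1$. Let $I$ be the indicator function of $\{|g|\le\varepsilon\}$, and put $p=q\varepsilon^2$. For $r'\in[r,r+h]$, inequality \eqref{e.subsol} implies
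\[
(\partial_{r'}-\tfrac12L+p)f_{r'}\le p\,M(r)\,Iv_{r'} .
\]
Integrating, and then using $f_{r+2h}\le f_{r+h}*v_h$, we get
\[
f_{r+2h}\le M(r)\Big[e^{-ph}v_{r+2h}+\int_r^{r+h}p\,e^{-p(r+h-r')}\,(Iv_{r'})*v_{r+2h-r'}\,dr'\Big].
\]
The time $r+2h-r'$ lies in $[h,2h]$, so it is less than $r+2h$ by at least $r$. Also $|x^{-1}g|\ge|g|-1$ when $|x|\le1$, and $e^{-C|Y|}\le\phi(Y)\le1$. Thus \eqref{e.nu} gives
\[
(Iv_{r'})*v_{r+2h-r'}(g)\le\varepsilon^n\,\eta(g)\,v_{r+2h}(g),
\]
where $\eta$ is bounded, tends to $0$ as $|g|\to\infty$, and does not depend on $\pi$, $\varepsilon$ or $r'$. Hence
\begin{equation}\label{e.step}
\|\Psi_{r+2h}(g)\|^2\le M(r)\big[e^{-q\varepsilon^2h}+\varepsilon^n\eta(g)\big].
\end{equation}

The second assertion follows by taking $\varepsilon=1$, $r=r_0/2$ and $h=r_0/4$. For the first, suppose $q\ge1$ and take $\varepsilon=q^{-1/4}$. Since $n\ge3$, \eqref{e.step} gives $M(r+2h)\le Cq^{-1/2}M(r)$. Apply this $N$ times between $r_0/2$ and $r_0$, with $h=r_0/(4N)$. The result is $M(r_0)\le C_Nd_\pi q^{-N/2}$ for every $N$.
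\end{proof}

\begin{proof}[Proof of Theorem \ref{t.avg}]
We have $\mu^\pi_{s,\tau}=d_\pi\tr(\Psi_1^\pi)\,\nu_t$, so Lemma \ref{l.decay} gives the decay of $\gamma_\pi$. Fourier inversion on each coset of $K$ gives $\mu_{s,\tau}=\sum_\pi\mu_{s,\tau}^\pi$, and the upper bound follows.

For the lower bound, consider the probability densities on $K$ given by
\[
m_g(k)=\frac{\mu_{1/2}(gk)}{v_{1/2}(g)}=\sum_\pi d_\pi\tr\big(\Psi^\pi_{1/2}(g)\pi(k)^{-1}\big).
\]
By Lemma \ref{l.decay}, the closure $\mathcal M$ of $\{m_g:g\in G\}$ in $C(K)$ is compact. We claim that every $m\in\mathcal M$ is positive almost everywhere. This is clear if $m=m_g$ for some $g$. Otherwise $m$ is a limit along a sequence with $|g|\to\infty$. Its Fourier coefficients then decay exponentially in $\sqrt{c_\pi}$, by Lemma \ref{l.decay}. So $m$ is a real-analytic probability density on the connected group $K$, and the claim follows.

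By compactness,
\[
c:=\min_{m,m'\in\mathcal M}\int_Km(k)\,m'(k^{-1})\,dk>0 .
\]
In the integral for $\mu_1=\mu_{1/2}*\mu_{1/2}$, replace $x$ by $xk$ and average over $k$. Using invariance under conjugation, we find
\[
\mu_1(g)=\int_Gv_{1/2}(x)\,v_{1/2}(x^{-1}g)\int_Km_x(k)\,m_{x^{-1}g}(k^{-1})\,dk\,dx\ \ge\ c\,v_1(g).\qedhere
\]
\end{proof}

\section{Weights of a Single $K$-Type}\label{s.type}

Here $K$ is any compact connected group. The point of the next result is that the bound does not involve $u$.

\begin{proposition}\label{p.type}
There is a constant $C$ with the following property. For all $s$, $\tau$ and $\pi$, there is a continuous function $\sigma_\pi$ on $G$ such that $\Pi(\sigma_\pi)=E_{s,\tau}Q_\pi$ for all $\Pi$, and
\[
|\sigma_\pi|\le Ce^{C/t}\,d_\pi^2\,e^{-(2s-t)c_\pi/4}\,\nu_t .
\]
For $\pi=\mathbf 1$ one may take $\sigma_{\mathbf 1}=\nu_t$.
\end{proposition}

\subsection{Interpolation by Bi-Invariant Kernels}

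For a bi-$K$-invariant function $\kappa$ with Gaussian decay, put
\[
\hat\kappa(\lambda)=\frac1{d_\lambda}\int_G\kappa(g)\,\chi_\lambda(gg^*)\,dg .
\]
Since $\kappa=dk*\kappa*dk$, the operator $\Pi(\kappa)$ lives on the $K$-fixed vectors. These vanish unless $\lambda=\lambda'$. In that case $\Pi$ is the action $A\mapsto\lambda(g)A\lambda(g)^*$ on matrices, and the fixed vectors are the scalars. Therefore
\begin{equation}\label{e.spherical}
\Pi(\kappa)=\hat\kappa(\lambda)\,\Pi(dk)=\hat\kappa(\lambda')\,\Pi(dk).
\end{equation}
By \eqref{e.trivial} and \eqref{e.moments}, $\hat\nu_r(\lambda)=e^{rc_\lambda}$.

\begin{lemma}\label{l.interp}
There is a constant $C$ such that for all $r>0$ and all $\beta:\hat K\to\C$ with $|\beta|\le1$, some continuous bi-$K$-invariant $\kappa$ satisfies
\[
\hat\kappa(\lambda)=\beta(\lambda)e^{rc_\lambda}\quad(\lambda\in\hat K),\qquad|\kappa|\le Ce^{C/r}\nu_r .
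\]
\end{lemma}

\begin{proof}
We look for $\kappa$ with $\kappa(e^{-rJH})=\psi(H)\nu_r(e^{-rJH})$, where $\psi$ is a bounded, continuous, $W$-invariant function on $\ft$. By \eqref{e.nu} and Weyl's integration and character formulas, $\hat\kappa(\lambda)$ equals
\[
\int_\ft\psi(H)\varpi(H)\,e^{-r|H-\lambda-\delta|^2}dH
\]
times a constant independent of $\psi$. Let $\Gamma$ be the probability density on $\ft$ proportional to $e^{-r|H|^2}$. The polynomial $\varpi$ is harmonic, so $\varpi*\Gamma=\varpi$. Comparing with $\psi=1$, we find
\begin{equation}\label{e.ratio}
\hat\kappa(\lambda)=e^{rc_\lambda}\,\frac{((\psi\varpi)*\Gamma)(\lambda+\delta)}{\varpi(\lambda+\delta)} .
\end{equation}

Let $\Lambda$ be the $W$-invariant lattice generated by $\delta$ and the weights of $K$. Choose a $W$-invariant function $\eta$ on $\ft$ whose Fourier transform $\mathcal F\eta$ is in $C_c^\infty$, with $\eta(0)=1$ and $\eta=0$ on $\Lambda\setminus\{0\}$. For example, let $\mathcal F\eta$ be a multiple of the indicator of the Voronoi cell of the dual lattice, convolved with a radial bump function. Define $\vartheta$ by $\mathcal F\vartheta(\xi)=e^{|\xi|^2/4r}\mathcal F\eta(\xi)$. Then $\vartheta*\Gamma=\eta$, and each Schwartz seminorm of $\vartheta$ is at most $Ce^{C/r}$.

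Let $\beta_0:\Lambda\to\C$ equal $\beta(\lambda)$ on the $W$-orbit of $\lambda+\delta$, and vanish off these orbits. Put
\[
\Theta(H)=\sum_{\ell\in\Lambda}\beta_0(\ell)\,\varpi(\ell)\,\vartheta(H-\ell).
\]
This function is smooth and $W$-antisymmetric, and $\Theta*\Gamma=\beta_0\varpi$ on $\Lambda$. By \eqref{e.ratio}, the function $\psi=\Theta/\varpi$ gives the required $\hat\kappa$. It remains to show that $\psi$ is continuous and that $|\psi|\le Ce^{C/r}$.

We have $|\alpha(\ell)|\le C(1+|\alpha(H)|)(1+|H-\ell|)$. So each derivative of $\Theta$ is bounded by
\begin{equation}\label{e.Theta}
Ce^{C/r}\prod_{\alpha>0}(1+|\alpha(H)|).
\end{equation}
Also, $\Theta$ vanishes on every root hyperplane. If a smooth function $F$ vanishes on $\ker\alpha$, then
\[
\frac{F(H)}{\alpha(H)}=\frac1{|\alpha|^2}\int_0^1(\partial_\alpha F)\Big(H-x\,\frac{\alpha(H)}{|\alpha|^2}\,\alpha\Big)dx .
\]
This quotient is smooth, and it vanishes on every other root hyperplane on which $F$ does. Hence $\psi$ is smooth.

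Now fix $H_0$. Apply this formula to $\Theta$, successively for each $\alpha$ in the set $R_0=\{\alpha>0:|\alpha(H_0)|\le1\}$. It bounds $|\Theta(H_0)|$ by $\prod_{\alpha\in R_0}|\alpha(H_0)|$ times the supremum of finitely many derivatives of $\Theta$ on a ball of fixed radius about $H_0$. By \eqref{e.Theta}, $|\Theta(H_0)|\le Ce^{C/r}|\varpi(H_0)|$.
\end{proof}

\subsection{Twisting by Characters}

\begin{proof}[Proof of Proposition \ref{p.type}]
The statement about $\pi=\mathbf 1$ follows from \eqref{e.spherical}, since $Q_{\mathbf 1}=0$ unless $\lambda=\lambda'$. Now fix any $\pi$. For bi-$K$-invariant $\kappa$, define
\[
\kappa^{\mathrm h}(g)=d_\pi\chi_\pi(g^{-1})\kappa(g),\qquad\kappa^{\mathrm a}(g)=d_\pi\chi_\pi(g^*)\kappa(g).
\]
The first multiplier is holomorphic, the second is antiholomorphic, and both equal $d_\pi\bar\chi_\pi$ on $K$.

\smallskip\emph{Step 1: the moments.}
By complete reducibility, the formula $\Pi(\kappa)=\hat\kappa(\lambda')\Pi(dk)$ remains true when $\lambda$ is replaced by any holomorphic representation. Replace $\lambda$ by its tensor product with the dual of $\pi$, and take the partial trace over that factor. This gives the first of the identities
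\[
\Pi(\kappa^{\mathrm h})=\hat\kappa(\lambda')Q_\pi,\qquad\Pi(\kappa^{\mathrm a})=\hat\kappa(\lambda)Q_\pi .
\]
The second follows in the same way, on replacing $\lambda'$ by $\pi\otimes\lambda'$.

Put $r=t/2$. By Lemma \ref{l.interp}, there are $\kappa_1,\kappa_2$ with
\[
\hat\kappa_1(\lambda)=e^{\tau c_\lambda/2},\qquad\hat\kappa_2(\lambda)=e^{\bar\tau c_\lambda/2},\qquad|\kappa_i|\le A\nu_r,
\]
where $A=Ce^{C/r}$. Let $\sigma=\kappa_1^{\mathrm a}*\kappa_2^{\mathrm h}$ and $\sigma_\pi=e^{-sc_\pi/2}\sigma$. Then $\sigma_\pi$ is continuous and $\Pi(\sigma_\pi)=E_{s,\tau}Q_\pi$.

\smallskip\emph{Step 2: domination.}
The multipliers grow exponentially, so we cannot simply take absolute values in the convolution. Instead, replace $x$ by $xk$ in the convolution integral and average over $k$. Schur orthogonality gives
\[
\sigma(g)=d_\pi\int_G\kappa_1(x)\kappa_2(x^{-1}g)\,\chi_\pi(g^{-1}xx^*)\,dx .
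\]
Write $g=pk$ with $p=e^{JY}$, and let
\[
N=\int_G\kappa_1(x)\kappa_2(x^{-1}p)\,\pi(xx^*)\,dx .
\]
Then $\sigma(g)=d_\pi\tr(\pi(k^{-1})\pi(p^{-1})N)$. If $h\in K$ commutes with $p$, the substitution $x\mapsto hx$ shows that $\pi(h)$ commutes with $N$. So $N$ commutes with $\pi(Y)$, and hence with $\pi(p^{-1/2})$. Consequently
\[
\sigma(pk)=d_\pi\int_G\kappa_1(x)\kappa_2(x^{-1}p)\,\tr\big(\pi(k^{-1})\,\pi(p^{-1/2}xx^*p^{-1/2})\big)\,dx .
\]
The matrix $\pi(p^{-1/2}xx^*p^{-1/2})$ is positive, so the trace is largest in modulus when $k=e$. The same formula holds for $\sigma^0_r:=\nu_r^{\mathrm a}*\nu_r^{\mathrm h}$. We conclude that
\begin{equation}\label{e.dom}
|\sigma(pk)|\le A^2\sigma_r^0(p).
\end{equation}

\smallskip\emph{Step 3: identification of $\sigma^0_r$.}
We now let $r$ vary, and claim that
\begin{equation}\label{e.sigma0}
\sigma_r^0=e^{rc_\pi/2}\,\mu^\pi_{r,2r}.
\end{equation}
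Since $\nu_r$ is right-$K$-invariant, $\partial_r\nu_r=-\partial^2\nu_r=-\bar\partial^2\nu_r$. Now $\bar\partial^2$ commutes with multiplication by holomorphic functions, and $\partial^2$ with multiplication by antiholomorphic ones. Hence
\[
\partial_r\nu_r^{\mathrm h}=-\bar\partial^2\nu_r^{\mathrm h},\qquad\partial_r\nu_r^{\mathrm a}=-\partial^2\nu_r^{\mathrm a}.
\]
Bi-invariant operators pass through convolutions, so
\[
\partial_r\sigma_r^0=-(\partial^2+\bar\partial^2)\sigma_r^0=\tfrac12\sum_j(\tilde Y_j^2-\tilde X_j^2)\sigma_r^0=\tfrac12\Big(\sum_j\tilde Y_j^2+c_\pi\Big)\sigma_r^0 .
\]
In the last step we used that $k\mapsto\sigma_r^0(gk)$ is a matrix entry of $\bar\pi$. As $r\to0$, the measures $\nu_r^{\mathrm a}$ and $\nu_r^{\mathrm h}$ are tight, have bounded variation, and tend weakly to the idempotent $d_\pi\bar\chi_\pi\,dk$. The same is therefore true of $\sigma_r^0$.

The semigroup generated by $\frac12\sum_j\tilde Y_j^2$ is $P_r\varphi(g)=\int\varphi(gx)\,\mu_{r,2r}(dx)$. For $\varphi\in C_c^\infty(G)$, the left-invariant derivatives of $P_r\varphi$ are bounded, locally uniformly in $r\ge0$. The function $\sigma_r^0$ and its derivatives decay faster than any exponential in $|g|$. Integration by parts thus shows that
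\[
e^{-rc_\pi/2}\int_G\sigma_r^0\,P_{r_0-r}\varphi\,dg
\]
is constant for $0<r\le r_0$. Letting $r\to0$ proves \eqref{e.sigma0}.

By \eqref{e.sigma0}, \eqref{e.trivial} and continuity, $\sigma^0_{t/2}(p)\le e^{tc_\pi/4}d_\pi^2\nu_t(p)$. Together with \eqref{e.dom}, this is the required bound on $\sigma_\pi$.
\end{proof}

\section{The Segal--Bargmann Transform}\label{s.proof}

We now prove all the existence statements. The necessity of $\re\tau\le2s$ is proved in Section \ref{s.necc}.

\begin{proof}[Proof of Theorem \ref{t.main}(1)]
The open disk is covered by Theorem \ref{t.DHK}. On its boundary, \eqref{e.moments} and Theorem \ref{t.avg} show that $w=\mu_{s,\tau}$ satisfies the hypotheses of Lemma \ref{l.criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.compact}(1)]
Take the functions $\sigma_\pi$ of Proposition \ref{p.type}, with $\sigma_{\mathbf 1}=\nu_t$, and let $w=\sum_\pi\sigma_\pi$. If $2s-t\ge1$, then
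\[
|w-\nu_t|\le Ce^{C/t}\sum_{\pi\ne\mathbf 1}d_\pi^2e^{-(2s-t)c_\pi/4}\,\nu_t\le Ce^{C/t-c(2s-t)}\nu_t .
\]
This is at most $\nu_t/2$ once $2s-t$ exceeds a large multiple of $1+1/t$. Since $\Pi(w)=E_{s,\tau}$, Lemma \ref{l.criterion} applies.
\end{proof}

For the remaining proofs $K$ is semisimple, and we use the following construction. Write $(s,\tau)=(s_0,\tau_0)+(s',\tau')$, where $|\tau_0-s_0|=s_0$ and where $t_0=\re\tau_0$ and $t'=\re\tau'$ are positive. Let $\mu_0=\mu_{s_0,\tau_0}$, and let $\gamma_\pi$ be the numbers that Theorem \ref{t.avg} attaches to $\mu_0$. Suppose that $\sigma_\pi$ are continuous functions with
\begin{equation}\label{e.family}
\Pi(\sigma_\pi)=E_{s',\tau'}Q_\pi,\qquad|\sigma_\pi|\le A\,d_\pi^2\,\nu_{t'} .
\end{equation}
By Proposition \ref{p.type}, such functions exist whenever $t'\le2s'$, with $A=Ce^{C/t'}$. Put
\begin{equation}\label{e.w}
w=\sum_\pi\mu_0^\pi*\sigma_\pi .
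\end{equation}
The term indexed by $\pi$ is continuous and bounded by $Ad_\pi^2\gamma_\pi\nu_t$, and $\sum_\pi d_\pi^2\gamma_\pi<\infty$. So $w$ is continuous, $w/\nu_t$ is bounded, and $\Pi(w)=E_{s,\tau}$ for all $\Pi$. By Lemma \ref{l.criterion}, admissibility follows if $\re w\ge c\nu_t$.

\begin{proof}[Proof of existence in Corollary \ref{c.signed}]
Let $t\le2s$, and take $(s_0,\tau_0)=(t/4,t/2)$. Then $t'=t/2\le2s'$. By Lemma \ref{l.criterion}, the real part of \eqref{e.w} is a weight of the required kind.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t.main}(2)]
Let $\gamma_\pi(T)$ be the numbers attached to $\mu_{T/2,T}$. These kernels form a convolution semigroup in $T$, so \eqref{e.avg} shows that $\gamma_\pi(T)$ is nonincreasing. By Theorem \ref{t.avg}, we may write $\mu_{1/2,1}=c\nu_1+\xi$ with $0<c<1$ and $\xi\ge0$. Then $dk*\xi=(1-c)\nu_1$. For $\pi\ne\mathbf 1$ we have $\mu^\pi_{T/2,T}*\nu_1=0$, and so
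\[
|\mu^\pi_{(T+1)/2,T+1}|=|\mu^\pi_{T/2,T}*\xi|\le(1-c)\,\gamma_\pi(T)\,\nu_{T+1}.
\]
Hence $\sum_{\pi\ne\mathbf 1}d_\pi^2\gamma_\pi(T)\to0$ as $T\to\infty$.

Now let $1<t\le2s$, and take $(s_0,\tau_0)=((t-1)/2,\,t-1)$. Then $t'=1\le2s'$. So \eqref{e.family} holds with $\sigma_{\mathbf 1}=\nu_1$ and a constant $A$ independent of $s$, $t$ and $u$. Thus
\[
|w-\nu_t|\le A\sum_{\pi\ne\mathbf 1}d_\pi^2\gamma_\pi(t-1)\,\nu_t .
\]
Choose $t_*$ so that the right side is at most $\nu_t/2$ for all $t\ge t_*$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t.main}(3)]
By Theorem \ref{t.DHK}, it is enough to work near a boundary point $\tau_1\ne0$ of $\D(s,s)$. Take $(s_0,\tau_0)=(s/2,\tau_1/2)$, which does not depend on $\tau$. Let $\tau$ be close to $\tau_1$, with $t\le2s$.

Then $t'\le s=2s'$. Indeed, if $\re\tau_1<2s$, this follows from $t'\to t_0<s$; and if $\tau_1=2s$, then $t'=t-s\le s$. Also $t'$ stays bounded away from zero. So Proposition \ref{p.type} supplies functions satisfying \eqref{e.family}, with $A$ independent of $\tau$.

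Put $s''=|\tau'|^2/(2t')$, so that $\tau'$ is on the boundary of $\D(s'',s'')$. Then $\epsilon:=s''-s'$ tends to $0$ as $\tau\to\tau_1$. Fix $N$. When $c_\pi>N$, we use the function $\sigma_\pi$ just mentioned. When $c_\pi\le N$, we use instead
\[
\sigma_\pi=e^{\epsilon c_\pi/2}\mu^\pi_{s'',\tau'},
\]
which has the required moments by \eqref{e.moments}.

We compare the resulting $w$ with
\[
w_0=\mu_0*\mu_{s'',\tau'}=\sum_\pi\mu_0^\pi*\mu^\pi_{s'',\tau'} .
\]
By Theorem \ref{t.avg}, $\mu_0\ge c\nu_{t_0}$. So \eqref{e.avg} gives $w_0\ge c\nu_t$, with $c$ independent of $\tau$. By \eqref{e.trivial},
\[
\frac{|w-w_0|}{\nu_t}\le\sum_{c_\pi\le N}|e^{\epsilon c_\pi/2}-1|\,d_\pi^2\gamma_\pi+(A+1)\sum_{c_\pi>N}d_\pi^2\gamma_\pi .
\]
First choose $N$ so that the second term is less than $c/4$. Then take $\tau$ so close to $\tau_1$ that the first term is also less than $c/4$. This gives $\re w\ge c\nu_t/2$.
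\end{proof}

\section{Necessary Conditions}\label{s.nec}

\subsection{The Compact Case}\label{s.necc}

\begin{proof}[Proof of Theorem \ref{t.compact}(2), and of necessity in Theorem \ref{t.main} and Corollary \ref{c.signed}]
In each case \eqref{e.polar} holds, by polarization. Let $v$ be a unit highest weight vector for $\lambda\ne0$, and put
\[
F(g)=\langle\lambda(g)v,v\rangle,\qquad R(g)=\|\lambda(g)v\|^2 .
\]
Then $|F|^2\le R$, and $R=1$ on $K$. For real $m$ write $c(m)=m^2|\lambda|^2+2m\langle\lambda,\delta\rangle$. The vector $v^{\otimes m}$ generates the irreducible representation $m\lambda$. So for integers $k,m\ge0$, the function $F^kR^m$ is a sum of products of a matrix entry of $(m+k)\lambda$ with the conjugate of a matrix entry of $m\lambda$. By \eqref{e.polar},
\begin{equation}\label{e.FR}
\int_GF^kR^m\,w\,dg=\exp\tfrac12\big[\tau\,c(m+k)+\bar\tau\,c(m)-s\,c(k)\big].
\end{equation}

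If $w>0$, then $|\int F^2w|\le\int Rw=e^{tc_\lambda}$. If $|w|\le C\nu_t$, then $|\int F^2w|\le C\int R\nu_t=Ce^{tc_\lambda}$. In either case $e^{(t-s)c_{2\lambda}/2}\le Ce^{tc_\lambda}$, with $C$ independent of $\lambda$. Letting $|\lambda|\to\infty$ gives $2(t-s)\le t$, that is, $t\le2s$.

To prove \eqref{e.nec}, let $w>0$, and put $T=t|\lambda|^2$ and $\theta=u|\lambda|^2$. Define
\[
h_1=F\sum_{m=1}^Me^{-im\theta}e^{-tc(2m+1)/2}R^m,\qquad h_2=\sum_{m=1}^Me^{im\theta}e^{-tc(2m)/2}R^m .
\]
From \eqref{e.FR} and $|F|^2\le R$ we get, in $L^2(G,w)$,
\begin{align*}
\|h_1\|^2,\ \|h_2\|^2&\le\sum_{m,m'=1}^Me^{-T(m-m')^2}\cos\big((m-m')\theta\big),\\
|\langle h_1,h_2\rangle|&=e^{T/4-sc_\lambda/2}\sum_{m,m'=1}^Me^{-T(m-m'+1/2)^2}.
\end{align*}
Apply the Cauchy--Schwarz inequality, divide by $M$, and let $M\to\infty$. After Poisson summation on both sides, the result is
\[
e^{T/4-sc_\lambda/2}\sum_{j\in\Z}(-1)^je^{-\pi^2j^2/T}\le\sum_{j\in\Z}e^{-(\theta-2\pi j)^2/4T}.
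\]
For $T\le1$, the sum on the left is at least $0.99$, and the sum on the right is at most $2.01\,e^{-\operatorname{dist}(\theta,2\pi\Z)^2/4T}$. Taking logarithms gives \eqref{e.nec}.
\end{proof}

\subsection{Groups with a Nontrivial Character}\label{s.center}

We use the following consequence of the density theorems of Lyubarskii, Seip, and Wallst\'en \cite{Ly,Seip,SW}. Let $\Lambda\subset\C$ be a lattice of covolume less than $\pi$. Then the normalized reproducing kernels of $\HL(\C,e^{-|\zeta|^2})$ at the points of $\Lambda$ form a frame that is not a Riesz basis. In particular, the matrix
\begin{equation}\label{e.gram}
\exp\big(\zeta\bar\zeta'-|\zeta|^2/2-|\zeta'|^2/2\big),\qquad\zeta,\zeta'\in\Lambda,
\end{equation}
is bounded on $\ell^2(\Lambda)$ and is not injective.

\begin{proof}[Proof of Theorem \ref{t.center}]
Theorem \ref{t.DHK} gives admissibility in the open disk. A noncompact $K$ has a factor $\mathbb R$, and so has characters with $c_\chi$ arbitrarily small. It therefore suffices to prove necessity when $|u|<\pi/c_\chi$. Rescaling the metric, we assume $c_\chi=1$.

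Suppose that $(s,\tau)$ is admissible with weight $w$, and that $s\le s_0:=|\tau|^2/(2t)$. The holomorphic extension of $\chi$ is a surjective homomorphism $K_\C\to\C^*$, and $B_\tau\chi^m=e^{-\tau m^2/2}\chi^m$. Push $w\,dg$ forward to $\C^*$, and convolve with the heat kernel measure of the unit circle at time $s_0-s$. We obtain a probability measure $\mu$ that dominates a positive multiple of area measure on each compact annulus. Writing $k=m-n$ and $l=m+n$, and using $2s_0-t=u^2/t$, the isometry gives
\begin{equation}\label{e.circle}
\int_{\C^*}z^m\bar z^n\,d\mu=\exp\Big(\frac{tl^2}4+\frac{iukl}2-\frac{u^2k^2}{4t}\Big),\qquad m,n\in\Z .
\end{equation}

If $u=0$, then $\int z/\bar z\,d\mu=1$. So $\mu$ is supported on the real axis, a contradiction.

If $0<|u|<\pi$, put
\[
e_{k,l}=e^{-iukl/2-tl^2/2}z^m\bar z^n,\qquad\zeta_{k,l}=\frac{tl+iuk}{\sqrt{2t}}\qquad(k\equiv l\bmod 2).
\]
The points $\zeta_{k,l}$ form a lattice of covolume $|u|$. By \eqref{e.circle}, the Gram matrix of the $e_{k,l}$ in $L^2(\mu)$ is \eqref{e.gram}. Hence there is a nonzero $(a_{k,l})\in\ell^2$ such that $\sum a_{k,l}e_{k,l}$ converges to $0$ in $L^2(\mu)$. It then converges to $0$ in $L^2$ of area measure on each compact annulus. Its $k$-th angular Fourier coefficient is
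\[
\sum_la_{k,l}\,e^{-iukl/2-tl^2/2}\,|z|^l .
\]
This is a Laurent series in $|z|$ that converges for all $|z|>0$, and it vanishes identically. So every $a_{k,l}$ is zero, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, \emph{Comm. Pure Appl. Math.} 14 (1961), 187--214.

\bibitem{Dr} B. K. Driver, On the Kakutani--It\^o--Segal--Gross and Segal--Bargmann--Hall isomorphisms, \emph{J. Funct. Anal.} 133 (1995), 69--128.

\bibitem{DGS} B. K. Driver, L. Gross, and L. Saloff-Coste, Holomorphic functions and subelliptic heat kernels over Lie groups, \emph{J. Eur. Math. Soc.} 11 (2009), 941--978.

\bibitem{DH} B. K. Driver and B. C. Hall, Yang--Mills theory and the Segal--Bargmann transform, \emph{Comm. Math. Phys.} 201 (1999), 249--290.

\bibitem{DHK} B. K. Driver, B. C. Hall, and T. Kemp, The complex-time Segal--Bargmann transform, \emph{J. Funct. Anal.} 278 (2020), 108303. Numbering follows arXiv:1610.00090.

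\bibitem{FMN} C. Florentino, J. Mour\~ao, and J. Nunes, Coherent state transforms and vector bundles on elliptic curves, \emph{J. Funct. Anal.} 204 (2003), 355--398.

\bibitem{Ga} R. Gangolli, Asymptotic behavior of spectra of compact quotients of certain symmetric spaces, \emph{Acta Math.} 121 (1968), 151--192.

\bibitem{H94} B. C. Hall, The Segal--Bargmann ``coherent state'' transform for compact Lie groups, \emph{J. Funct. Anal.} 122 (1994), 103--151.

\bibitem{H97} B. C. Hall, Phase space bounds for quantum mechanics on a compact Lie group, \emph{Comm. Math. Phys.} 184 (1997), 233--250.

\bibitem{H99} B. C. Hall, A new form of the Segal--Bargmann transform for Lie groups of compact type, \emph{Canad. J. Math.} 51 (1999), 816--834.

\bibitem{H08} B. C. Hall, Berezin--Toeplitz quantization on Lie groups, \emph{J. Funct. Anal.} 255 (2008), 2488--2506.

\bibitem{JT} K. Jotsaroop and S. Thangavelu, Toeplitz operators with special symbols on Segal--Bargmann spaces, arXiv:0907.2844.

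\bibitem{KTX} B. Kr\"otz, S. Thangavelu, and Y. Xu, The heat kernel transform for the Heisenberg group, \emph{J. Funct. Anal.} 225 (2005), 301--336.

\bibitem{Ly} Yu. I. Lyubarskii, Frames in the Bargmann space of entire functions, \emph{Adv. Soviet Math.} 11 (1992), 167--180.

\bibitem{Se} I. E. Segal, \emph{Mathematical Problems of Relativistic Physics}, Amer. Math. Soc., 1963.

\bibitem{Seip} K. Seip, Density theorems for sampling and interpolation in the Bargmann--Fock space I, \emph{J. Reine Angew. Math.} 429 (1992), 91--106.

\bibitem{SW} K. Seip and R. Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II, \emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, and T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge Univ. Press, 1992.

\end{thebibliography}

\end{document}
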